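# Optimal constants in the sharp oracle inequality for convex regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** For any design, the Least Squares (LS) estimator in univariate convex regression satisfies a sharp oracle inequality with remainder $8\sigma^2(q/n)\log(en/q)$, where $q$ is the number of affine pieces of the comparison vector (Bellec). We determine the best constant in front of the logarithm. Over all designs it is $2$. For equispaced design points it is $c_*=0.4411\ldots$, an explicit ratio of hypergeometric series. In both cases the upper and lower bounds differ by $O(\sigma^2q/n)$, uniformly in $1\le q\le n$. In particular, the cone of convex sequences of length $n$ has statistical dimension $c_*\log n+O(1)$.

## 1. Introduction

We observe $\mathbf y=\mu+\sigma g$, where $\mu\in\mathbb R^n$ is unknown, $\sigma>0$ and $g\sim\mathcal N(0,I_n)$. The Euclidean norm is $|\cdot|$, and the loss is $\|\cdot\|^2=|\cdot|^2/n$. For design points $x_1<\dots<x_n$, put
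$$(Du)_j=\frac{u_{j+1}-u_j}{x_{j+1}-x_j}-\frac{u_j-u_{j-1}}{x_j-x_{j-1}}\quad(2\le j\le n-1),\qquad K_x=\{u\in\mathbb R^n:Du\ge0\}.$$
The convex LS estimator is the projection $\hat\mu=\Pi_{K_x}(\mathbf y)$. For $u\in K_x$, let $q(u)$ be the least number of blocks of consecutive indices on each of which $u$ is an affine function of $x$. We never assume that $\mu\in K_x$. The letters $c,C$ denote positive constants that may change from line to line.

### 1.1. Arbitrary design points

Adaptive risk bounds for $\hat\mu$ go back to Guntuboyina and Sen [10] and to Chatterjee, Guntuboyina and Sen [5]. They concern nearly equispaced designs and contain a logarithm to the power $5/4$. Bellec [3, Section 4.1] proved that, for every design and every $\mu$,
$$\mathbb E\|\hat\mu-\mu\|^2\le\min_{u\in K_x}\Big\{\|u-\mu\|^2+\frac{8\sigma^2q(u)}n\log\frac{en}{q(u)}\Big\}.\tag{1.1}$$
To our knowledge, (1.1) is the best bound available for $\hat\mu$, even for equispaced points.

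In isotonic regression, the corresponding constant is $1$, and [3] shows that it is optimal. That argument uses an exact formula for the statistical dimension of the monotone cone, which has no known analogue for $K_x$. We show that $8\log(en/q)$ can be replaced by $2\log(n/q)+4$, and that the factor $2$ is optimal.

### 1.2. Equispaced design points

Write $K_n$ for the cone $K_x$ with $x_i=i$. Here the optimal factor is
$$c_*=\frac{6\sum_{m\ge0}m\,t_m}{\sum_{m\ge0}(3m+1)\,t_m}=0.4411\ldots,\qquad t_m=\frac1{2^m}\Big(\frac{(1/3)_m}{m!}\Big)^2,\tag{1.2}$$
where $(a)_m=a(a+1)\cdots(a+m-1)$.

It also follows that $\hat\mu$ has $c_*\log n+O(1)$ knots on average when $\mu$ is affine. This is the null hypothesis of the test of linearity in [13]; local asymptotics in this regime are studied in [6]. Our optimality statements concern the LS estimator. Other estimators achieve iterated logarithmic rates over piecewise affine convex sequences [15].

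### 1.3. Organisation of the paper

- *General tools.* Section 2 bounds the statistical dimension of a cone through the correlations of its generators.
- *Arbitrary designs.* Section 3 obtains the constant $2$.
- *Equispaced designs.* Section 4 obtains $c_*$. It describes the knots of the projection of pure noise by an explicit Markov chain.

The two technical ingredients of Section 4 are proved in Appendices A and B.

### 1.4. Preliminary properties of convex cones

The statistical dimension of a closed convex cone $K$ is
$$\delta(K)=\mathbb E|\Pi_Kg|^2=\mathbb E\max_{u\in K}\{2\langle g,u\rangle-|u|^2\}.$$
It is monotone under inclusion and additive over products. For the cone of monotone sequences of length $m$ it equals $\sum_{i\le m}1/i$; see [1].

For a finite family $E=(e_t)$ of unit vectors in a Hilbert space with isonormal process $W$, let $\delta(E)$ be the statistical dimension of the cone that they generate:
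$$\delta(E)=\mathbb E\max_{a\ge0}\{2W(u_a)-|u_a|^2\},\qquad u_a=\sum_t a_te_t.\tag{1.3}$$
Dropping the cross terms gives
$$\delta(E\cup E')\le\delta(E)+\delta(E')\quad\text{if }\langle e,e'\rangle\ge0\text{ for all }e\in E,\ e'\in E'.\tag{1.4}$$

We use [3, Corollary 2.2]: if $u\in K_x$ has tangent cone $\mathcal T$, then
$$\mathbb E\|\hat\mu-\mu\|^2\le\|u-\mu\|^2+\sigma^2\delta(\mathcal T)/n.\tag{1.5}$$
Moreover, with probability at least $1-e^{-t}$, the loss itself satisfies this bound with $\delta(\mathcal T)$ replaced by $(\sqrt{\delta(\mathcal T)}+\sqrt{2t})^2$.

## 2. General tools

### 2.1. Reduction to affine blocks

For a block $B$ of consecutive indices, let $K_B$ be the convex cone of the design $(x_i)_{i\in B}$. Part (i) below is from [3]. Part (ii) is the low-noise argument of [14].

**Proposition 2.1.** *Let $B_1,\dots,B_q$ be blocks that partition $\{1,\dots,n\}$, and let $\mathcal C=K_{B_1}\times\dots\times K_{B_q}$.*

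*(i) If $u\in K_x$ is affine on each block, its tangent cone is contained in $\mathcal C$.*

*(ii) If each block has at least two points, then*
$$\sup_{\mu\in K_x:\,q(\mu)\le q}\mathbb E\|\hat\mu-\mu\|^2\ge\sigma^2\delta(\mathcal C)/n.$$

*Proof.* Subtracting an affine sequence preserves convexity, which gives (i).

For (ii), choose $u$ with $(Du)_j=0$ if $j-1,j,j+1$ lie in one block, and $(Du)_j=1$ otherwise. Let $\mu=\lambda u$. Then $K_x-\mu\subset\mathcal C$. For each fixed $g$, we have $\mu+\sigma\Pi_{\mathcal C}g\in K_x$ when $\lambda$ is large, and then $\hat\mu-\mu=\sigma\Pi_{\mathcal C}g$. Fatou's lemma as $\lambda\to\infty$ completes the proof. ∎

### 2.2. Comparison with Brownian motion

**Lemma 2.2.** *Let $e_1,\dots,e_N$ be unit vectors and let $0<s_1\le\dots\le s_N$. If $\langle e_j,e_k\rangle\ge\sqrt{s_j/s_k}$ for all $j\le k$, then*
$$\delta(e_1,\dots,e_N)\le1+\tfrac12\log(s_N/s_1).$$

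*Proof.* Assume $s_1=1$, and put $S=s_N$ and $Y_j=\sqrt{s_j}\,W(e_j)$. For $a\ge0$, let $b_j=\sum_{k\ge j}a_k/\sqrt{s_k}$, with $b_{N+1}=0$. The hypothesis gives $|u_a|^2\ge\sum_js_j(b_j^2-b_{j+1}^2)$. Hence
$$2W(u_a)-|u_a|^2\le2\sum_j\int_{b_{j+1}}^{b_j}(Y_j-bs_j)\,db\le2\int_0^\infty\max_j(Y_j-bs_j)_+\,db.$$

Let $X_s$ be a Brownian motion with drift $-b$, and let $m(I)=\mathbb E\sup_{s\in I}(X_s)_+$. By Slepian's inequality [16], $\mathbb E\max_j(Y_j-bs_j)_+\le m([1,S])$. Comparing maxima path by path,
$$m([1,S])\le m([0,S])+m([1,\infty))-m([0,\infty)).$$

Let $Z\sim\mathcal N(0,1)$. Spitzer's formula [17] gives $m([0,S])=\int_0^S\mathbb E(X_s)_+\,ds/s$. Since $\sup_sX_s$ is exponential with rate $2b$,
$$m([1,\infty))=\frac{\mathbb P(Z>b)}b+\mathbb E(Z-b)_+ .$$
A direct integration gives
$$\int_1^\infty\mathbb E(X_s)_+\frac{ds}s=\frac{\mathbb P(Z>b)}b-\mathbb E(Z-b)_+.$$
Therefore
$$m([1,S])\le\int_1^S\mathbb E(X_s)_+\frac{ds}s+2\mathbb E(Z-b)_+.$$
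It remains to integrate in $b$, using $\int_0^\infty\mathbb E(X_s)_+\,db=\int_0^\infty\mathbb E(Z-b)_+\,db=1/4$. ∎

### 2.3. The generators of the convex cone

Let $n\ge3$, and let $P^\perp$ be the projection onto the orthogonal complement of the affine sequences. For $2\le j\le n-1$, let $e_j$ be the unit vector proportional to $P^\perp((x_i-x_j)_+)_i$. Put $\rho_{jk}=\langle e_j,e_k\rangle$. Then
$$\delta(K_x)=2+\delta(e_2,\dots,e_{n-1}).$$

**Lemma 2.3.** *All $\rho_{jk}$ are nonnegative, and $\rho_{ik}\le\rho_{ij}\rho_{jk}$ for $i\le j\le k$. If $a\le b$ and $\rho_{ab}>0$, then*
$$\delta(e_a,\dots,e_b)\le1+\log(1/\rho_{ab}).$$

*Proof.* Before normalisation, the $e_j$ form the basis dual to the rows of $D$. Their Gram matrix is therefore $G=(DD^T)^{-1}$.

Change the signs of alternate rows and columns of $D$. Up to an overall sign, the result is a product of nonnegative bidiagonal matrices, so all its minors are nonnegative. By the Cauchy–Binet formula and Jacobi's formula for the minors of an inverse, all minors of $G$ are nonnegative. (This is a standard argument; see [11].) The minors of order one and two give the first two claims.

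For $a\le j\le b$, let $s_j=\rho_{jb}/\rho_{aj}$. For $j\le k$, multiply the inequalities $\rho_{ak}\le\rho_{aj}\rho_{jk}$ and $\rho_{jb}\le\rho_{jk}\rho_{kb}$ to obtain $s_j/s_k\le\rho_{jk}^2\le1$. Lemma 2.2 applies, with $s_b/s_a=\rho_{ab}^{-2}$. ∎

## 3. The optimal constant for arbitrary design points

**Theorem 3.1.** *For every $n\ge1$,*
$$2\log(n/2)\le\sup_x\delta(K_x)\le2\log n+4.$$

*Proof.* We may assume $n\ge3$. The vector $e_j$ is a convex sequence with sum zero and norm one. Its maximum $M$ is attained at $1$ or at $n$. Its negative entries sum to at least $-(n-1)M$. Thus $1\le(n-1)M^2+(n-1)^2M^2$, and $M\ge1/n$.

The vectors $e_2$ and $e_{n-1}$ are the normalised images under $P^\perp$ of the first and last coordinate vectors. Since $P^\perp$ is a contraction, it follows that
$$\max(\rho_{2j},\rho_{j,n-1})\ge1/n\qquad\text{for all }j.$$
Let $m$ be the largest index with $\rho_{2m}\ge1/n$. If $m<n-1$, then $\rho_{m+1,n-1}\ge1/n$. By (1.4) and Lemma 2.3, $\delta(K_x)\le2+2(1+\log n)$.

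For the lower bound we use a two-sided version of the geometric design of [3, Section 4.2]. Let $m=\lfloor n/2\rfloor$ and $x_{i+1}-x_i=A^{-|i-m|}$. As $A\to\infty$, the normalised constraints converge to the linearly independent constraints
$$u_1\ge\dots\ge u_m,\qquad u_{m+1}\le\dots\le u_n.$$
Hence the projections converge, and
$$\delta(K_x)\to\sum_{i\le m}\frac1i+\sum_{i\le n-m}\frac1i\ge2\log\frac n2.\qquad∎$$

**Theorem 3.2.** *For every design and every $\mu\in\mathbb R^n$,*
$$\mathbb E\|\hat\mu-\mu\|^2\le\inf_{u\in K_x}\Big\{\|u-\mu\|^2+\frac{\sigma^2q(u)}n\Big(2\log\frac n{q(u)}+4\Big)\Big\}.$$
*Conversely, for all $1\le q\le n$,*
$$\sup_x\ \sup_{\mu\in K_x:\,q(\mu)\le q}\mathbb E\|\hat\mu-\mu\|^2\ge\frac{\sigma^2q}n\Big(2\log\frac nq-3\Big).$$

*Proof.* For the upper bound, combine (1.5), Proposition 2.1(i), Theorem 3.1 and Jensen's inequality $\sum_j\log|B_j|\le q\log(n/q)$.

The lower bound is trivial if $n/q<2$. Otherwise take $q$ blocks of size at least $\lfloor n/q\rfloor\ge2n/(3q)$. Place a nearly extremal design on each block and apply Proposition 2.1(ii). ∎

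Theorem 3.2 improves (1.1) for all $n$ and $q$. By the deviation form of (1.5), the same constant governs high probability bounds. We do not know whether the sum of two harmonic numbers above is the exact value of $\sup_x\delta(K_x)$. Theorem 3.1 shows that it is correct up to an additive constant.

## 4. The optimal constant for equispaced design points

**Theorem 4.1.** *There is an absolute constant $C$ such that $|\delta(K_n)-c_*\log n|\le C$ for all $n\ge1$.*

The proof of Theorem 3.2 then gives the following result, together with its deviation form.

**Theorem 4.2.** *Let the design be equispaced. There is an absolute constant $C$ such that, for every $\mu\in\mathbb R^n$,*
$$\mathbb E\|\hat\mu-\mu\|^2\le\inf_{u\in K_n}\Big\{\|u-\mu\|^2+\frac{\sigma^2q(u)}n\Big(c_*\log\frac n{q(u)}+C\Big)\Big\},$$
*and, for all $1\le q\le n$,*
$$\sup_{\mu\in K_n:\,q(\mu)\le q}\mathbb E\|\hat\mu-\mu\|^2\ge\frac{\sigma^2q}n\Big(c_*\log\frac nq-C\Big).$$

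To prove Theorem 4.1, we first show that $\delta(K_n)=\kappa\log n+O(1)$ for some $\kappa$. We then show that $\Pi_{K_n}g$ has about $c_*\log n$ knots with probability at least $n^{-o(1)}$. Gaussian concentration forces $\kappa=c_*$, so only lower bounds on probabilities are needed.

### 4.1. Existence of the constant

**Proposition 4.3.** *There is $\kappa\ge0$ such that $\delta(K_n)=\kappa\log n+O(1)$.*

*Proof.* **A stationary family.** In $L^2(0,n)$, project $(x-\tau)_+$ onto the orthogonal complement of the affine functions. For $\tau\le\tau'$, the inner product of two such projections is
$$\tau^2(n-\tau')^2\{3\tau'(n-\tau)-\tau(n-\tau')\}/(6n^3).$$
Normalise them and index them by $t=\log(\tau/(n-\tau))$. This gives unit vectors $\bar e_t$ with
$$\langle\bar e_s,\bar e_t\rangle=R(s-t),\qquad R(t)=\tfrac32e^{-|t|/2}-\tfrac12e^{-3|t|/2}\ge e^{-|t|/2}.$$
Note that $R$ decreases in $|t|$, that $0.79<R(1)<0.8$, and that $|\bar e_s-\bar e_t|\le|s-t|$.

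Let $\Delta(L)$ be the supremum of $\delta(\bar e_t:t\in T)$ over finite sets $T\subset[0,L]$. It does not depend on $n$, and $\Delta(L)\le1+L/2$ by Lemma 2.2.

**Local masses.** Call a finite family of unit vectors indexed by real numbers *regular* if:

- its inner products lie in $[0,C\,0.9^{|s-t|}]$, and are at least $1/2$ when $|s-t|\le1$;
- every subfamily indexed within a unit interval has statistical dimension at most $2$.

Finite subfamilies of $(\bar e_t)$ are regular. For a regular family $(e_t)$, let $a$ be a maximiser in (1.3), and let $A_j=\sum_{t\in[j,j+1)}a_t$. If $a_t>0$ and $t\in[j,j+1)$, optimality gives $W(e_t)=\langle e_t,u_a\rangle\ge A_j/2$. Hence
$$\mathbb EA_j^2\le4\,\mathbb E\max_{t\in[j,j+1)}W(e_t)_+^2\le8.\tag{4.1}$$

**Additivity.** By (1.4), $\Delta(L+L')\le\Delta(L)+\Delta(L')$. Conversely, add maximisers for finite subsets of $[0,L]$ and of $[L,L+L']$. By (4.1), the expected cross term is at most $C\sum_{i,j\ge0}0.9^{i+j}$. So $\Delta(L+L')\ge\Delta(L)+\Delta(L')-C$. Fekete's lemma, applied in both directions, gives $\Delta(L)=\kappa L/2+O(1)$ for some $\kappa\ge0$.

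**Discretisation.** Identify $\mathbb R^n$ with the functions that are constant on each $(i-1,i]$. Fix a large integer $n_0$. For $n_0\le\tau\le n-n_0$, let $e'_t$ be the generator $e_{\lceil\tau\rceil}$ of Section 2.3. The range of $t$ has length $2\log n+O(1)$. By (1.4), the omitted generators change $\delta(K_n)$ by $O(1)$.

Suppose $\tau\le n/2$; the other case is symmetric. Modulo affine functions, the two generators come from $(\tau-x)_+$ and $(\lceil\tau\rceil-\lceil x\rceil)_+$. These differ by $O(\sqrt\tau)$ in norm. The continuous and discrete projections onto affine functions differ by $O(1/n)$ in operator norm. The projected continuous generator has norm at least $c\tau^{3/2}$. Thus
$$|\bar e_t-e'_t|\le\epsilon_j:=Ce^{|j|}/n\qquad\text{for }t\in[j,j+1).$$
Choose $n_0$ so that all $\epsilon_j\le1/20$. Then $\sum_j\sqrt{\epsilon_j}\le C$. Lemma 2.3 shows that finite subfamilies of $(e'_t)$ are regular, the decay coming from $\rho_{ik}\le\rho_{ij}\rho_{jk}$.

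On $[j,j+1)$, the vector $e'_t$ takes at most $C/\epsilon_j$ values, and $\bar e_t$ is Lipschitz in $t$. Dudley's entropy bound gives
$$\mathbb E\sup_{t\in[j,j+1)}W(\bar e_t-e'_t)^2\le C\epsilon_j^2\log(2/\epsilon_j).$$
For $s\in[i,i+1)$ and $t\in[j,j+1)$, the two Gram matrices differ by at most $\min(\epsilon_i+\epsilon_j,\,C\,0.9^{|i-j|})$.

Now use the maximiser of each family as a competitor for the other. By (4.1), for every finite $T$,
$$|\delta(\bar e_t:t\in T)-\delta(e'_t:t\in T)|\le C\sum_j\sqrt{\epsilon_j}+C\sum_{i,j}\sqrt{\epsilon_i+\epsilon_j}\;0.95^{|i-j|}\le C.$$
Taking the supremum over $T$ yields $\delta(K_n)=\Delta(2\log n+O(1))+O(1)$. ∎

### 4.2. The probability of a set of knots

Let $\hat F=\{j:(D\Pi_{K_n}g)_j>0\}$ be the set of knots. Let $\varphi$ be the standard normal density, and write $\nabla^2H_i=H_{i-1}-2H_i+H_{i+1}$.

By the optimality conditions, $\hat F=F$ exactly when $g=u-\nabla^2H$, where $u$ is convex with knot set $F$ and $H\ge0$ vanishes on $F\cup\{0,1,n,n+1\}$. The two terms are then orthogonal. This is the discrete form of the characterisation in [9].

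Parametrise $u$ by its coefficients on the vectors $1$, $(i)_i$ and $((i-j)_+)_i$, $j\in F$. Let $G_F$ be the Gram matrix of these vectors. For $F=\{2,\dots,n-1\}$ they form a basis with determinant $\pm1$. Moreover, $\nabla^2H$ is orthogonal to affine sequences, and its inner product with $((i-j)_+)_i$ is $H_j$. Pairing $g$ with the full basis therefore shows that $(u,H)\mapsto g$ has Jacobian $\det G_F$. We obtain the classical face formula (cf. [12]):
$$\mathbb P(\hat F=F)=\det G_F\;\int e^{-|u|^2/2}\,du\;\int\prod_{i=1}^n\varphi(\nabla^2H_i)\,dH.\tag{4.2}$$
It also follows that, given $\hat F=F$, the variable $|\Pi_{K_n}g|^2$ is chi-square with $|F|+2$ degrees of freedom. In particular $\mathbb E|\hat F|=\delta(K_n)-2$.

The next lemma is proved in Appendix A. The exact value of its constant $(2\pi)^{-1/2}$ is essential.

**Lemma 4.4.** *For each $\varepsilon>0$ there are $\Lambda,c_\varepsilon>0$ with the following property. If $F$ cuts $[1,n]$ into intervals of lengths $\ell_i\ge\Lambda$, the last integral in (4.2) is at least*
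$$c_\varepsilon\prod_i\frac{1-\varepsilon}{\sqrt{2\pi}}\,\ell_i^{-5/2}.$$

A *half-profile* is a vector $(f,\ell_1,\dots,\ell_k,s_1,\dots,s_k)$ such that
$$f>0,\quad s_1>\dots>s_k>0,\quad\min_j\ell_j\ge\Lambda,\quad\sum_j\ell_j\le n/5,\quad f/s_k\le n/2.\tag{4.3}$$
It describes the decreasing convex function whose successive pieces have lengths $\ell_j$ and slopes $-s_j$, and whose final value is $f$. Let $\mathcal E$ be the integral of the square of this function. Define
$$M(\ell)=\begin{pmatrix}\ell/3&1\\\ell^2/12&\ell/3\end{pmatrix},\qquad(\lambda_1,\lambda_2)=(0,1)M(\ell_1)\cdots M(\ell_k),$$
$$\mathcal Z=\int_{(4.3)}n^{-3/4}(\lambda_1+n\lambda_2)\,e^{-(\mathcal E+nf^2)/2}\prod_{j=1}^k\frac{d\ell_j\,ds_j}{\sqrt{2\pi\ell_j}}\;df.$$

**Lemma 4.5.** *For each $\varepsilon>0$ there are an integer $\Lambda$ and $c_\varepsilon>0$ such that, for $n\ge10$ and $k\ge1$,*
$$\mathbb P(|\hat F|=2k)\ge c_\varepsilon(1-\varepsilon)^k\mathcal Z^2.$$

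*Proof.* Take two half-profiles with integer lengths, and mark the second with primes. Place the first on the left and the mirror image of the second on the right. Join them by an affine piece of length $\ell_0\in[n/2,n]$. The last condition in (4.3) makes the resulting function $u$ convex, with $2k$ knots. We bound each factor of (4.2).

For a piecewise affine function with integer knots,
$$|u|^2=\int_1^nu^2+\frac16\int_1^n(u')^2+\frac{u_1^2+u_n^2}2.$$
If all pieces have length at least $\Lambda$, this lies between $\int u^2$ and $(1+C/\Lambda)\int u^2$. We may thus replace $G_F$ by the continuous Gram matrix. By homogeneity, we may also replace $|u|^2$ by $\int u^2$, at the cost of a factor $(1+C/\Lambda)^{-k-1}$.

The continuous Gram determinant is $\det\Gamma\cdot\prod\ell^2$, where the product runs over all $2k+1$ pieces and $\Gamma$ is the Gram matrix of the hat functions. Consider the pair formed by the determinant of $\Gamma$ without its first row and column, and the full determinant. Adding a piece of length $\ell$ on the left multiplies this pair by $M(\ell)$. For a single vertex the pair is $(1,0)^T$. Swapping the two rows and the two columns of $M(\ell)$ gives its transpose. Consequently
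$$\det\Gamma=(\lambda_1,\lambda_2)\begin{pmatrix}1&\ell_0/3\\\ell_0/3&\ell_0^2/12\end{pmatrix}\binom{\lambda_1'}{\lambda_2'}\ge c(\lambda_1+n\lambda_2)(\lambda'_1+n\lambda'_2).$$

Passing to the coordinates $f,f',(s_j),(s_j')$ contributes the Jacobian $1/\ell_0$. With Lemma 4.4, the middle piece therefore carries the factor $\ell_0^{-5/2+2-1}\ge n^{-3/2}$. Each other piece carries $(2\pi\ell)^{-1/2}$. Also $\int u^2\le\mathcal E+\mathcal E'+n(f^2+f'^2)$.

Summing over $F$ gives the assertion with sums over integer lengths in place of integrals. Finally, rounding each $\ell_j$ down preserves (4.3) and decreases $\mathcal E$. It reduces $\lambda_1,\lambda_2$ by at most a factor $(1-1/\Lambda)^{2k}$. Taking $\Lambda$ large completes the proof. ∎

### 4.3. A Markov chain for the knots

Let $X=2\sqrt{\xi_1\xi_2}$, where $\xi_1\sim\mathrm{Gamma}(7/6)$ and $\xi_2\sim\mathrm{Beta}(5/6,1/6)$ are independent. Define
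$$\psi_1(w)=\mathbb Ee^{-wX},\qquad\psi_2(w)=\mathbb E\frac{e^{-wX}}{wX}.$$
For $f,s>0$, put $w=\sqrt{f^3/(6s)}$ and
$$h_1(f,s)=e^{-w^2}\sqrt s\,\psi_1(w),\qquad h_2(f,s)=e^{-w^2}\frac f{6\sqrt s}\,\psi_2(w).$$
Since $\mathbb EX^{-1}<\infty$, we have $h_1\le f^{3/2}/w$ and $h_2\le Cf^{-1/2}$.

Consider the following kernel from $(f,s,i)$ to $(f',s',i')$, where $i,i'\in\{1,2\}$, $0<s'<s$ and $f'=f-s'\ell>0$:
$$\frac{M_{ii'}(\ell)}{\sqrt{2\pi\ell}}\exp\Big(-\frac{f^3-f'^3}{6s'}\Big)\frac{h_{i'}(f',s')}{h_i(f,s)}\,d\ell\,ds'.\tag{4.4}$$
The quantity $(f^3-f'^3)/(6s')$ is half the integral of the square of the affine piece from $f$ to $f'$. Thus (4.4) is a Doob transform of the weights in $\mathcal Z$.

For a path $(f_j,s_j,i_j)$ write
$$w_j^2=\frac{f_j^3}{6s_j},\qquad v_j^2=\frac{f_{j-1}^3}{6s_j},\qquad y_j=\frac{f_j}{f_{j-1}}.$$
Then $w_j\le v_j$ and $\ell_j=6(1-y_j)v_j^2/f_{j-1}^2$. The following result is proved in Appendix B.

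**Proposition 4.6.** *The kernel (4.4) is a transition probability. Start the chain at $(f_0,f_0^3/6,2)$. The law of $(w_j,v_j,y_j,i_j)_j$ does not depend on $f_0$. With probability tending to one as $k\to\infty$, for all $1\le j\le k$,*
$$\Big|\log\frac{f_j}{f_0}+\frac j{c_*}\Big|\le k^{0.6},\qquad|\log w_j|+|\log(1-y_j)|\le k^{0.6},\qquad v_j\le k^{0.05}.\tag{4.5}$$

### 4.4. Proof of Theorem 4.1

Fix $\varepsilon$, take $\Lambda$ from Lemma 4.5, and let
$$k=\Big\lfloor\frac{c_*}2\big(\log n-(\log n)^{2/3}\big)\Big\rfloor.$$
Consider a path that satisfies (4.5), with its scale $f_0$ chosen so that $k^{3/4}\le nf_k^2\le2k^{3/4}$. Then, uniformly,
$$f_0^{-2}=\exp\{(1+o(1))(\log n)^{2/3}\},\qquad\min_j\ell_j\ge f_0^{-2}e^{-2k^{0.6}}\to\infty.$$
Moreover,
$$\sum_j\ell_j\le\frac{6k^{0.1}}{f_k^2}\sum_j\frac{f_k^2}{f_{j-1}^2}\le\frac{Ck^{0.7}}{f_k^2}=o(n),\qquad\frac{f_k}{s_k}=\frac{6w_k^2}{f_k^2}=o(n).$$
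So for large $n$ the path defines a half-profile with $f=f_k$.

In $\mathcal Z$, replace the variable $f$ by $f_0=f+\sum_js_j\ell_j$, which has unit Jacobian. Multiplying the kernels (4.4) gives
$$\mathcal Z\ge\int_0^\infty h_2(f_0,f_0^3/6)\;\mathbb E\Big[\frac{n^{i_k-7/4}\,e^{-nf_k^2/2}}{h_{i_k}(f_k,s_k)};\ (4.5),\ k^{3/4}\le nf_k^2\le2k^{3/4}\Big]\,df_0.$$
On this event, the bounds on $h_1$ and $h_2$ show that the fraction is at least $n^{-o(1)}$. Also $h_2(f_0,f_0^3/6)=cf_0^{-1/2}$. For each normalised path, $f_0$ ranges over an interval $[a,\sqrt2a]$ with $a=n^{-o(1)}$. By Fubini's theorem, $\mathcal Z\ge n^{-o(1)}$.

Since $\varepsilon$ is arbitrary, Lemma 4.5 yields $\mathbb P(|\hat F|=2k)\ge n^{-o(1)}$. By the conditional chi-square law,
$$\mathbb P\Big(\big|\,|\Pi_{K_n}g|-\sqrt{2k+2}\,\big|\le3\Big)\ge n^{-o(1)}.$$
On the other hand, $|\Pi_{K_n}g|$ is a $1$-Lipschitz function of $g$. It differs from $\sqrt{\delta(K_n)}$ by more than $1+t$ with probability at most $2e^{-t^2/2}$. Hence
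$$\sqrt{\delta(K_n)}=\sqrt{2k+2}+o(\sqrt{\log n}).$$
This shows that $\kappa=c_*$ in Proposition 4.3. ∎

## Appendix A. Proof of Lemma 4.4

For $z,z'>0$ and $\ell\ge5$, define
$$Q_\ell(z,z')=\int_{H_2,\dots,H_{\ell-2}>0}\ \prod_{i=1}^{\ell-1}\varphi(\nabla^2H_i)\,dH,\qquad H_0=H_\ell=0,\ H_1=z,\ H_{\ell-1}=z'.$$
This is an excursion weight of the Laplacian model of [4]. By Prékopa's theorem, it is log-concave in $(z,z')$.

**An exact identity.** We claim that
$$\iint Q_\ell(z,z')\varphi(z+z')\,dz\,dz'=(2\pi)^{-1/2}\ell^{-5/2}.\tag{A.1}$$
The left side is the integral of $\prod_{i\in\mathbb Z/\ell}\varphi(\nabla^2H_i)$ over nonnegative periodic sequences with $H_0=0$.

The nonzero eigenvalues of the Laplacian of the cycle have product $\ell^2$. So the principal minors of order $\ell-1$ of its square equal $\ell^3$. Without the sign constraint, the integral is therefore $(2\pi)^{-1/2}\ell^{-3/2}$.

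We now use the cyclic shift argument, as in [17]. The $\ell$ maps $H\mapsto H_{\cdot+j}-H_j$ preserve the measure. Almost everywhere, exactly one of them gives a nonnegative sequence. This proves (A.1).

**Asymptotic factorisation.** Let $H_0=0$ and $H_1=z$, and let the $\nabla^2H_i$ be independent standard normal variables. Put
$$\pi_m(z)=\mathbb P(H_2,\dots,H_{m+1}>0).$$
Let $p_{z,m}$ be the density of $(H_{m+1},H_{m+1}-H_m)$ restricted to this event. We use two published results.

- By Denisov and Wachtel [8, Theorem 1] (see also [2]), $m^{1/4}\pi_m(z)$ has a finite positive limit $V(z)$. Conditionally on the event, $(m^{-3/2}H_{m+1},\,m^{-1/2}(H_{m+1}-H_m))$ converges in law to a density $\bar p$ that does not depend on $z$.
- Log-concave densities that converge in law to a density also converge in $L^1$ [7, Proposition 2].

The function $\pi_m$ is increasing and log-concave in $z$. Its convergence at $z=1$ and $z=2$ therefore gives $m^{1/4}\pi_m(z)\le Ce^{Cz}$. Dropping the constraint on the last half of the steps gives
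$$\sup p_{z,m}\le Cm^{-2}\pi_{\lfloor m/2\rfloor}(z).$$
Since $p_{z,m}$ is log-concave, the functions $m^{9/4}p_{z,m}(m^{3/2}a,m^{1/2}b)$ converge to $V(z)\bar p(a,b)$ in $L^1$. They are bounded, so they also converge in $L^2$. Their $L^2$ norms are at most $Ce^{Cz}$.

For $m=\lfloor\ell/2\rfloor$ and $m'=\ell-1-m$, cutting the excursion in the middle gives
$$Q_\ell(z,z')=\iint p_{z,m}(a,b)\,p_{z',m'}(a-b,-b)\,da\,db.$$
It follows that
$$\ell^{5/2}Q_\ell(z,z')\to U(z)U(z'),\qquad\ell^{5/2}Q_\ell(z,z')\le Ce^{C(z+z')},$$
where $U$ is a nonnegative multiple of $V$. By (A.1) and dominated convergence,
$$\iint U(z)U(z')\varphi(z+z')\,dz\,dz'=(2\pi)^{-1/2}.\tag{A.2}$$
In particular $U>0$. By log-concavity, the convergence is locally uniform on $(0,\infty)^2$.

**Conclusion.** Choose a compact interval $I\subset(0,\infty)$ such that $I^2$ carries at least a fraction $1-\varepsilon/2$ of (A.2). Choose $\Lambda$ such that $\ell^{5/2}Q_\ell(z,z')\ge(1-\varepsilon/2)U(z)U(z')$ on $I^2$ for all $\ell\ge\Lambda$.

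The last integral in (4.2) is a chain of kernels $Q_{\ell_i}$. Consecutive kernels are linked at a knot $j$ by $\varphi(H_{j-1}+H_{j+1})$, and the two ends carry $\varphi(H_2)$ and $\varphi(H_{n-1})$. Restrict these variables to $I$. The lower bound then factorises, and the lemma follows. ∎

## Appendix B. Proof of Proposition 4.6

### B.1. Reduction to one variable

For a pair of functions $\phi=(\phi_1,\phi_2)^T$ on $(0,\infty)$ and small $|t|$, define
$$(J_t\phi)(v)=\sqrt{\frac3\pi}\,v\int_0^1\begin{pmatrix}(1-y)/3&y/6\\(1-y)^2/2&y(1-y)/3\end{pmatrix}\phi(vy^{3/2})\,\frac{y^{3t/2}\,dy}{\sqrt{1-y}},$$
$$(\mathcal R\phi)(w)=2\int_w^\infty e^{w^2-v^2}\binom{(w/v)\,\phi_1(v)}{(v/w)\,\phi_2(v)}\frac{dv}v.$$
Write $J=J_0$. In (4.4), substitute $\ell=(1-y)f/s'$ and $v^2=f^3/(6s')$. This shows that the kernel acts on functions of $(w,i)$ by
$$\phi\mapsto\mathcal RJ(\psi\phi)/\psi,\tag{B.1}$$
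with componentwise products. The integration variables $v,y$ are the variables $v_j,y_j$ of the step. This proves the independence of $f_0$.

Put
$$\mathcal D\phi=w^2\phi-\tfrac w2\phi'+\tfrac12(\phi_1,-\phi_2)^T.$$
Then $\mathcal D\mathcal R$ is the identity, and the kernel of $\mathcal D$ is spanned by $(we^{w^2},0)$ and $(0,w^{-1}e^{w^2})$. Hence, for functions of polynomial growth at infinity, $\mathcal D\phi=\chi$ is equivalent to $\phi=\mathcal R\chi$.

### B.2. Power series

For $p>-5/3$,
$$\nu_p:=\mathbb EX^p=2^p\,\frac{\Gamma(p/2+7/6)\,\Gamma(p/2+5/6)}{\Gamma(7/6)\,\Gamma(5/6)\,\Gamma(p/2+1)}.$$
Let $N_p=p^2-1/9$. The recurrence and triplication formulas for the Gamma function give
$$\nu_{p-2}=\frac{p\,\nu_p}{2N_p}\quad(p>\tfrac13),\qquad\sqrt3\,\Gamma\Big(\frac{3p+1}2\Big)\nu_{p-1}=\frac{\Gamma(3p/2+1)}{p+1/3}\,\nu_p\quad(p>-\tfrac13).\tag{B.2}$$

For sequences $(a_m)_{m\ge0}$ and $(b_m)_{m\ge-1}$ of polynomial growth, set
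$$\psi^t(w)=\Big(\sum_{m\ge0}\frac{(-1)^m\nu_{m+t}}{m!}\,a_mw^m,\ \ \sum_{m\ge-1}\frac{(-1)^{m+1}\nu_{m+t}}{(m+1)!}\,b_mw^m\Big)^T.$$
These series converge for all $w>0$, and may be differentiated and integrated term by term. Write $p=m+t$. Beta integrals and (B.2) give, for any $\vartheta$,
$$(\mathcal D-\vartheta J_t)\psi^t=\sum_{m\ge0}\frac{(-1)^m\nu_p\,w^m}{2N_p\,m!}\binom{\mathcal A_m}{-\mathcal B_m},$$
where
$$\begin{aligned}\mathcal A_m&=-(m-1)N_pa_m+pm(m-1)a_{m-2}+\frac\vartheta9\big(2ma_{m-1}-(3p-1)b_{m-1}\big),\\\mathcal B_m&=-N_pb_m+pm\,b_{m-2}+\frac\vartheta{9(3p+2)}\big(-9ma_{m-1}+2(3p-1)b_{m-1}\big).\end{aligned}$$
Terms with an undefined index have coefficient zero.

Take $t=0$, $\vartheta=1$ and $a_m=b_m=1$. Then $\psi^0=\psi$, and all $\mathcal A_m,\mathcal B_m$ vanish. Hence $\psi=\mathcal RJ\psi$, so (4.4) is a transition probability.

### B.3. The Poisson equation

**Lemma B.1.** *Let $\theta=3/(2c_*)$. There are a function $\phi$ and a constant $K_0$ such that $|\phi(w,i)|\le C(1+w)^{K_0}$ and, from any initial state,*
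$$\mathbb E\big[\phi(w_1,i_1)+\tfrac32\log y_1\big]+\theta=\phi(w_0,i_0).$$

*Proof.* **Linearisation.** For now let $\theta$ be arbitrary. Take
$$\vartheta=1+\theta t,\qquad b_m=1+t\beta_m,\qquad a_m=1+t(\beta_m-\omega_m),$$
with $\beta_{-1}=0$, and put $d_m=\beta_m-\beta_{m-1}$. A dot denotes the derivative at $t=0$. We find
$$\dot{\mathcal B}_m=-N_md_m-m^2d_{m-1}+\frac{m\omega_{m-1}+1}{3m+2}-m-\frac\theta9,$$
$$\dot{\mathcal A}_m-(m-1)\dot{\mathcal B}_m=(m-1)(N_m\omega_m-m^2\omega_{m-2})-\frac{5m(3m-1)}{9(3m+2)}\,\omega_{m-1}-\frac{6m-1}{3(3m+2)}.$$
Substitute $\omega_m=-\frac32-\frac95m+\frac65m(3m+5)\eta_m$. The second expression becomes
$$\tfrac65m(m-1)(3m-1)(Y_m-Y_{m-1}-1),\qquad Y_m=(m+\tfrac13)(m+\tfrac53)\eta_m+(m^2-1)\eta_{m-1}.$$
Thus all $\dot{\mathcal A}_m$ and $\dot{\mathcal B}_m$ vanish if, for some constant $A$,
$$Y_m=m+A\qquad(m\ge1),\tag{B.3}$$
$$N_md_m+m^2d_{m-1}=S_m:=\tfrac12-\tfrac85m-\tfrac\theta9+\tfrac65m(m-1)\eta_{m-1}\qquad(m\ge0).\tag{B.4}$$
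These recurrences determine $(\eta_m)_{m\ge1}$ and $(d_m)_{m\ge0}$. We will choose $A$ and $\theta$ so that $\dot\psi$ grows polynomially.

**Tame sequences.** Call a sequence *tame* if, for $m\ge m_0$, it is a finite sum of terms
$$P(m)\int_{[0,1]}x^{m-m_0}\,\varrho(dx),$$
with $P$ a polynomial and $\varrho$ a finite signed measure. Tame sequences are closed under sums, products and shifts. By the Beta integral, they include $\Gamma(m+a)/\Gamma(m+b)$ for all real $a,b$. If $(r_m)$ is tame, then:

(a) The Abel sum $\sum_{j\ge0}(-1)^jr_{m+j}$ exists and is a tame sequence in $m$. To see this, apply $P(x\partial_x)$ to $x^m/(1+x)$.

(b) The function $\sum_mr_m(-z)^m/m!$ grows at most polynomially on $z\ge0$. Indeed, up to a polynomial, it is a sum of integrals of $P(z\partial_z)$ applied to $x^{-m_0}\sum_{m\ge m_0}(-xz)^m/m!$. Taylor's remainder bound applies uniformly in $x\in[0,1]$.

All numerical series below are Abel sums of the type in (a). They may be shifted and summed by parts with no term at infinity.

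**Choice of the constants.** Let
$$T_m=(-1)^m\frac{(1/3)_m(2/3)_m}{m!^2},\qquad F=\sum_{m\ge0}T_m,\qquad r=\frac1F\sum_{m\ge0}mT_m.$$
Pfaff's transformation reads
$${}_2F_1(\tfrac13,\tfrac23;1;z)=(1-z)^{-1/3}\,{}_2F_1(\tfrac13,\tfrac13;1;\tfrac z{z-1}).$$
At $z=-1$ it shows that $F>0$ and $1+6r=3\sum mt_m/\sum t_m>0$. By (1.2),
$$c_*=\frac{1+6r}{1+3r}.\tag{B.5}$$
Multiply the identity $(m+1)^2T_{m+1}=-(m+\frac13)(m+\frac23)T_m$ in turn by $1$, $(m+1)^{-1}$ and $(m+\frac23)^{-1}$, and sum. This gives
$$\sum m^2T_m=-\Big(\frac r2+\frac19\Big)F,\qquad\sum\frac{T_m}{m+1}=-9rF,\qquad\sum\frac{T_m}{1-3m}=(2+6r)F.\tag{B.6}$$

Put
$$\chi_m=T_m\frac{m(m+2/3)}{m+1},\qquad\zeta_m=\chi_m(m+\tfrac13)(m+\tfrac53)\eta_m,\qquad\zeta_0=0.$$
Equation (B.3) becomes $\zeta_m-\zeta_{m-1}=\chi_m(m+A)$. By (a), the sequence $\eta$ is tame if $\sum\chi_m(m+A)=0$. By (B.6),
$$\sum\chi_m=-\frac{1+6r}3F,\qquad\sum m\chi_m=\frac{4+39r}{18}F.$$
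We therefore take $A=(4+39r)/(6+36r)$.

Next let $\varpi_m=T_m/(1-3m)$, so that $m^2\varpi_m=-N_{m-1}\varpi_{m-1}$ for $m\ge1$. Equation (B.4) becomes $\varpi_mN_md_m=\sum_{j\le m}\varpi_jS_j$. Thus $d$ is tame if $\sum\varpi_mS_m=0$.

By (B.6), $\sum\varpi_m=(2+6r)F$ and $\sum m\varpi_m=(\frac13+2r)F$. Summation by parts gives
$$\begin{aligned}\sum\varpi_mm(m-1)\eta_{m-1}&=\frac13\sum_{m\ge1}\frac{\zeta_m}{(m+2/3)(m+5/3)}\\&=\frac13\sum T_m\frac{m(m+A)}{m+1}=\frac F3\big(A(1+9r)-1-8r\big).\end{aligned}$$
The condition $\sum\varpi_mS_m=0$ is therefore
$$\frac\theta9(2+6r)=\frac1{15}-\frac{17}5r+\frac25A(1+9r)=\frac{(1+3r)^2}{3(1+6r)}.$$
By (B.5), this is $\theta=3/(2c_*)$.

**Growth.** With these choices, $\omega$ and $d$ are tame. Let $B(z)=\sum_{m\ge0}\beta_{m-1}(-z)^m/m!$. Then
$$B'+B=-\sum_{m\ge0}d_m\frac{(-z)^m}{m!}.$$
By (b), both $B$ and $B'$ grow polynomially. Now
$$\dot\psi_1(w)=\mathbb E\Big[e^{-wX}\log X-B'(wX)-\sum_{m\ge0}\omega_m\frac{(-wX)^m}{m!}\Big],\qquad\dot\psi_2(w)=\mathbb E\,\frac{e^{-wX}\log X+B(wX)}{wX}.$$
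Since $\mathbb P(X\le x)\ge cx^{5/3}$ for $x\le1$, we also have
$$\psi_1\ge c(1+w)^{-2},\qquad w\psi_2\ge c(1+w)^{-2}.$$
Hence $\phi(w,i)=\dot\psi_i(w)/\psi_i(w)$ is bounded by $C(1+w)^{K_0}$ in absolute value.

Finally, $\mathcal D\dot\psi=J\dot\psi+\dot J\psi+\theta J\psi$, where $\dot J$ is $J$ with the extra factor $\frac32\log y$. Apply $\mathcal R$, divide by $\psi$, and use (B.1). ∎

### B.4. Moments and conclusion

Fix $K\ge\max(42,2K_0)$ and consider the Lyapunov function
$$\Psi(w)=(Lw^{-1/4}+w^K,\ \ w^{-5/4}+w^K)^T.$$
Both components of $J\Psi(v)$ are at most $C_0v^{-1/4}+C_L(v^{3/4}+v^{K+1})$, where $C_0$ does not depend on $L$. It follows that:

- as $w\to0$, $(\mathcal RJ\Psi)_1\le(2C_0+o(1))w^{-1/4}$ and $(\mathcal RJ\Psi)_2=O(w^{-1})$;
- as $w\to\infty$, both components are $O(w^{K-1})$.

Taking $L=5C_0$ gives $\mathcal RJ\Psi\le\frac12\Psi+C\psi$. By (B.1),
$$\sup_j\mathbb E\big[\Psi_{i_j}(w_j)/\psi_{i_j}(w_j)\big]<\infty.$$
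Since $\psi_1\le1$ and $\psi_2\le C/w$, this bounds $\mathbb E[w_j^{-1/4}+w_j^K]$ uniformly in $j$.

Insert the factor $v^{K-2}+\log^2y+\log^2(1-y)$ into the integral that defines $J\psi$. The result is at most $C(1+v)^{K-1}$, and its image under $\mathcal R$ is at most $C\Psi$. Altogether,
$$\sup_{j\ge1}\mathbb E\big[\phi(w_j,i_j)^2+\log^2w_j+v_j^{40}+\log^2y_j+\log^2(1-y_j)\big]<\infty.\tag{B.7}$$

By Lemma B.1 and (B.7), the sequence
$$\phi(w_j,i_j)+\frac32\Big(\log\frac{f_j}{f_0}+\frac j{c_*}\Big)$$
is a martingale whose increments are bounded in $L^2$. Apply Doob's inequality to this martingale. Apply Markov's inequality and a union bound over $j\le k$ to the variables in (B.7). Together these show that (4.5) fails with probability $O(k^{-0.2})$. ∎
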